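\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\title[Multiplicities for two symplectic models]{Multiplicities and Ext-Vanishing for
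$\Sp_{2n}\backslash\GL_{2n+1}$ and Distinction for $P(\Sp_{2n})\backslash\GL_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field. For every standard module
$\delta_1\times\cdots\times\delta_l$ of $\GL_{2n+1}(F)$, we show that the
dimension of the space of $\Sp_{2n}(F)$-invariant linear forms is the number of
subfamilies of the $\delta_i$ of total degree $n$, and that all higher
Ext-groups vanish. Hence the Langlands parameter of any distinguished irreducible
representation factors through $\GL_n(\C)\times\GL_{n+1}(\C)$, and the converse
holds for generic representations. The tempered case proves a conjecture of
Mukherjee. We obtain the same formula for the family of models dual to
$(\GL_p\times\GL_q)\backslash\GL_{p+q}$. We also compute the multiplicity of every
irreducible generic representation of $\GL_{2n}(F)$ for the mirabolic subgroup
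$P(\Sp_{2n})$. Here exactly one family of distinguished representations has
parameters that do not factor through $\GL_n(\C)\times\GL_n(\C)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a non-Archimedean local field $F$ of characteristic zero, and write
$G_d=\GL_d(F)$. For a closed subgroup $H\subset G_d$ and a smooth representation
$\pi$ of $G_d$, the distinction problem asks whether $\Hom_H(\pi,\one)\neq0$. Its
finer forms ask for the dimension of this space and for the groups
$\Ext^i_H(\pi,\one)$ \cite{Pra}. We consider these questions for
\[
X_n^{\mathrm{odd}}=\Sp_{2n}\backslash G_{2n+1},\qquad
X_n^{\mathrm{even}}=P(\Sp_{2n})\backslash G_{2n},
\]
where $\Sp_{2n}=\Sp_{2n}(F)$ sits in a diagonal block and $P(\Sp_{2n})$ is the
stabilizer in $\Sp_{2n}$ of a nonzero vector.

In the duality of \cite{BZSV}, the space $X_n^{\mathrm{odd}}$ corresponds to
$(\GL_n\times\GL_{n+1})\backslash\GL_{2n+1}$. One therefore expects its invariant
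forms to be governed by the splittings of a Langlands parameter into summands of
dimensions $n$ and $n+1$. Globally this is confirmed in \cite{LX1,LX2} for certain
cuspidal Eisenstein series, whose periods are sums of $L$-values indexed by such
splittings. The second of these papers treats the models dual to all maximal Levi
subgroups.

Locally, the case $n=1$ is close to the study of $G_2$-invariant forms on
representations of $G_3$ in \cite{Pra93}, and supercuspidal representations of
$G_{2n}$ are not $P(\Sp_{2n})$-distinguished by an argument of \cite{DP}. The
closest earlier work is that of Mukherjee \cite{Muk}, who obtains the Plancherel
decompositions of both spaces by the unfolding of \cite[\S9.5]{SV}. He shows that
tempered representations induced from $G_n\times G_{n+1}$, respectively
$G_n\times G_n$, are distinguished. For the odd model he excludes the
square-integrable representations, proves the converse for $n\leq2$, and
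conjectures it for all $n$ \cite[Theorems~1.4 and~1.6, Conjecture~1.7]{Muk}. For
the even model he finds square-integrable counterexamples to the converse when
$n\leq2$.

We prove this conjecture as a special case of an exact multiplicity formula which
needs no temperedness. We also determine all generic counterexamples for the even
model.

\subsection{Main results}
Put $\nu=|\det|$, and let $\times$ denote normalized parabolic induction. For an
irreducible essentially square-integrable representation $\delta$, let
$e(\delta)$ be the real number such that $\nu^{-e(\delta)}\delta$ is unitary. A
\emph{standard module} is a product
\[
\pi=\delta_1\times\cdots\times\delta_l,\qquad e(\delta_1)\geq\cdots\geq e(\delta_l),
\]
of such representations. If $\delta_i$ is a representation of $G_{d_i}$, set
\[
m_p(\pi)=\#\Bigl\{I\subset\{1,\ldots,l\}:\ \sum_{i\in I}d_i=p\Bigr\}.
\]
Every irreducible representation is the Langlands quotient of a unique standard
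module, and we define its $m_p$ to be that of the standard module.

\begin{thm}\label{thm:odd}
For every standard module $\pi$ of $G_{2n+1}$,
\[
\dim\Hom_{\Sp_{2n}}(\pi,\one)=m_n(\pi),\qquad
\Ext^i_{\Sp_{2n}}(\pi,\one)=0\quad(i\geq1).
\]
\end{thm}

\begin{cor}\label{cor:odd}
Let $\pi$ be an irreducible representation of $G_{2n+1}$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item We have $\dim\Hom_{\Sp_{2n}}(\pi,\one)\leq m_n(\pi)$, with equality if $\pi$
is generic.
\item If $\pi$ is $\Sp_{2n}$-distinguished, its Langlands parameter is a direct
sum of parameters of dimensions $n$ and $n+1$. The converse holds if $\pi$ is
generic.
\item If $\pi$ is tempered, it is $\Sp_{2n}$-distinguished if and only if
$\pi\simeq\sigma_n\times\sigma_{n+1}$ with $\sigma_i$ an irreducible tempered
representation of $G_i$.
\end{enumerate}
\end{cor}

Part (3) contains \cite[Conjecture~1.7]{Muk}. For nongeneric irreducible
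representations, both the converse in (2) and the vanishing of $\Ext^1$ can fail
(Examples~\ref{exm:converse} and~\ref{exm:ext}). We do not classify the
distinguished nongeneric representations.

For the even model, let $\Delta_\rho[a,b]$ be the essentially square-integrable
representation with cuspidal support $\nu^a\rho,\nu^{a+1}\rho,\ldots,\nu^b\rho$.
An empty segment is omitted from products. Call $\pi$ \emph{exceptional} if
\[
\pi\simeq\Delta_\rho[a,b]\times\Delta_\rho[a+1,b-1]
\]
for some irreducible supercuspidal $\rho$ and some integers $a<b$.

\begin{thm}\label{thm:even}
For every irreducible generic representation $\pi$ of $G_{2n}$,
\[
\dim\Hom_{P(\Sp_{2n})}(\pi,\one)=
\begin{cases}1&\text{if $\pi$ is exceptional},\\ m_n(\pi)&\text{otherwise}.\end{cases}
\]
\end{thm}

An exceptional representation has $m_n(\pi)=0$. Thus the tempered distinguished
representations that are not induced from $G_n\times G_n$ are exactly the tempered
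exceptional ones, and these exist for every $n$. An essentially square-integrable
representation is distinguished exactly when its segment has length two. In
particular the Steinberg representation of $G_4$, whose multiplicity is bounded by
one in \cite[\S5.3]{Muk}, is not distinguished.

Both theorems rest on a statement about a larger family of models. Fix a
nontrivial character $\psi$ of $F$. Let $\pi$ be a smooth representation of $G_d$,
write $d=k+2p$ with $k,p\geq0$, and place $\Sp_{2p}$ in the lower right corner of
$G_d$. For $k\geq1$, let $N^{(k)}$ be the group of upper unitriangular matrices
whose off-diagonal entries lie in the first $k-1$ rows, with the character
$\psi^{(k)}(u)=\psi(u_{1,2}+\cdots+u_{k-1,k})$. Define representations of
$\Sp_{2p}$ by
\[
B_0(\pi)=\pi\otimes\cS(F^{2p}),\qquad B_k(\pi)=\pi_{N^{(k)},\psi^{(k)}}\quad(k\geq1).
\]
Here $\cS$ denotes locally constant compactly supported functions, and the
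subscript denotes twisted coinvariants. So $B_1(\pi)$ is the restriction of $\pi$,
and $B_d(\pi)$ is its space of Whittaker coinvariants. Up to $g\mapsto{}^tg^{-1}$
and conjugation, these are the local forms of the periods in \cite{LX2}.

\begin{thm}\label{thm:family}
For every standard module $\pi$ of $G_{k+2p}$,
\[
\dim\Hom_{\Sp_{2p}}(B_k(\pi),\one)=m_p(\pi),\qquad
\Ext^i_{\Sp_{2p}}(B_k(\pi),\one)=0\quad(i\geq1).
\]
\end{thm}

The proof starts with $k=0$ and $\pi$ tempered. A smooth version of the unfolding
in \cite{SV,Muk} shows that a normalized dilation of $F^{2p}$ acts on the homology
of $B_0(\pi)$ with eigenvalues of absolute value at least one. The Fourier
transform inverts this operator. So only eigenvalues of absolute value one occur,
and these come from a single term of the unfolding. The idea of playing dilations
against the Fourier transform is taken from the treatment of $G_5$ in \cite{Muk}.
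It is parallel to the comparison of left and right derivatives in \cite{CS,Chan}.

We then prove a product formula, which expresses the homology of
$B_0(\pi_1\times\pi_2)$ through that of the $B_k$ of the factors. The calculation
follows the pattern of Kudla's filtration \cite{Kud}. The product formula reduces
$k\geq1$ to $k=0$ by adjoining a supercuspidal factor, a device familiar from
\cite{GGP,Chan}. It also reduces standard modules to tempered ones.
Theorem~\ref{thm:even} requires in addition the computation of
$\Ext^1_{\Sp_{2n}}(\pi,\one)$ for generic $\pi$. For this we use the geometric
lemma for symmetric spaces \cite{Off} in homological form, as is done in
\cite{CF,Yang}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the standard facts we use.
Section~\ref{sec:tempered} treats tempered representations, and
Section~\ref{sec:product} proves the product formula. Theorems~\ref{thm:family}
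and~\ref{thm:odd} are proved in Section~\ref{sec:odd}, and
Theorem~\ref{thm:even} in Section~\ref{sec:even}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Representations are smooth and complex, and $\varpi$ is a uniformizer of $F$. We
write $N_d\subset G_d$ for the upper unitriangular group, $\psi_d$ for its
character $\psi(\sum u_{i,i+1})$, and $Q_d$ for the group of matrices with last
row $(0,\ldots,0,1)$. The functor $\Jac_{d_1,\ldots,d_t}$ is the normalized
Jacquet functor of the block upper triangular parabolic subgroup, and $\ind$ is
unnormalized compact induction.

Let $w_d$ be the antidiagonal permutation matrix. Put
$g^\#=w_d\,{}^tg^{-1}w_d$ and $\pi^\#(g)=\pi(g^\#)$. Then
$(\pi_1\times\pi_2)^\#\simeq\pi_2^\#\times\pi_1^\#$, and $\pi^\#$ is the
contragredient of $\pi$ when $\pi$ is irreducible. So if $\pi$ is a standard
module, then $\pi^\#$ is a standard module with the same degrees $d_i$ and the
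opposite exponents.

The group $\Sp_{2m}$ preserves
$J=\left(\begin{smallmatrix}0&w_m\\-w_m&0\end{smallmatrix}\right)$, and
$P(\Sp_{2m})$ fixes the first basis vector. On $\Sp_{2m}$, the map $\#$ is
conjugation by $\diag(-1_m,1_m)$. For a symplectic space $V$, a linear
automorphism $g$ acts on $\cS(V)$ by $\phi\mapsto\phi\circ g^{-1}$. The Fourier
transform
\[
\cF\phi(v)=\int_V\phi(w)\psi(\langle w,v\rangle)\,dw,
\]
taken with the self-dual measure, is an automorphism of $\cS(V)$ commuting with
$\Sp(V)$.

\subsection{Segments and Jacquet modules}
We drop $\rho$ from $\Delta_\rho[a,b]$ when it is fixed. The following facts are in
\cite{BZ77}, \cite[\S9]{Zel} and \cite{Rod}.

\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=3em]
\item The nonzero two-block Jacquet modules of $\Delta[a,b]$ are
$\Delta[x,b]\boxtimes\Delta[a,x-1]$ for $a\leq x\leq b+1$. We call the two factors
an \emph{upper part} and a \emph{lower part}. A two-block Jacquet module of
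$\delta_1\times\cdots\times\delta_l$ has a filtration with one graded piece
$\tau\boxtimes\kappa$ for each way of cutting the $\delta_i$ with the correct
total degrees. Here $\tau$ is the product of the upper parts and $\kappa$ the
product of the lower parts, in the given order.
\item A product of essentially square-integrable representations has a
one-dimensional space of Whittaker coinvariants. It is irreducible, and
independent of the order, if the segments are pairwise unlinked. These irreducible
products are exactly the generic representations. The tempered representations are
the products with all $e(\delta_i)=0$.
\item If $a<a'\leq b+1$ and $b<b'$, there is an exact sequence
\[
0\to L\to\Delta[a,b]\times\Delta[a',b']\to\Delta[a,b']\times\Delta[a',b]\to0,
\]
where $L$ is the Langlands quotient of $\Delta[a',b']\times\Delta[a,b]$. The kernel
of this Langlands quotient map is $\Delta[a,b']\times\Delta[a',b]$.
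\end{enumerate}

If $\tau$ has central character $\omega_\tau$, define $c(\tau)\in\mathbb R$ by
$|\omega_\tau(\varpi)|=|\varpi|^{c(\tau)}$. In (S1), if the upper part of
$\delta_i$ has degree $s_i$, then
\begin{equation}\label{eq:exponent}
c(\tau)\geq\sum_is_i\,e(\delta_i),\quad
\text{with equality if and only if every }s_i\in\{0,d_i\}.
\end{equation}

\subsection{Homology}
Let $H$ be the group of $F$-points of a linear algebraic group, and let
$H_i(H,-)$ be the left derived functors of coinvariants on smooth representations.
Then $\Ext^i_H(A,\one)$ is the linear dual of $H_i(H,A)$. The following facts are
standard; see \cite[\S\S2--3]{Pra} for (H1)--(H3) in terms of Ext, and
\cite[\S2]{BZ76}, \cite[\S\S3, 5]{BZ77} for (H4).

\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em]
\item For a closed algebraic subgroup $S$, we have
$H_*(H,\ind_S^HA)\simeq H_*(S,\eta\otimes A)$. Here $\eta$ is the absolute value of
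the determinant on the tangent space of $H/S$ at the base point. In degree zero
the isomorphism is integration over $H/S$. It is equivariant for any automorphism
of the triple $(H,S,A)$, with $\eta$ given by the same formula.
\item If $U$ is a normal unipotent subgroup, then $H_*(H,A)\simeq H_*(H/U,A_U)$.
Also $H_*(H_1\times H_2,A_1\otimes A_2)\simeq H_*(H_1,A_1)\otimes H_*(H_2,A_2)$.
\item Elements of $H$ act trivially on $H_*(H,A)$. In particular $H_*(H,A)=0$ if
$h-1$ is invertible on $A$ for some central $h\in H$.
\item Let $U$ be a vector group, and suppose that $L$ is transitive on the
nontrivial characters of $U$. For such a character $\xi$, every representation $A$
of $L\ltimes U$ fits into a natural exact sequence
\[
0\to\ind_{L_\xi}^L(A_{U,\xi})\to A\to A_U\to0 .
\]
\end{enumerate}

A \emph{triangle} $E'\to E\to E''$ of graded vector spaces is a long exact sequence
$\cdots\to E'_i\to E_i\to E''_i\to E'_{i-1}\to\cdots$. We say that $E$ is
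\emph{assembled} from finitely many \emph{pieces} if it is obtained from them by
successive triangles. In that case:
\begin{itemize}[leftmargin=2em]
\item if $E_i\neq0$, then some piece is nonzero in degree $i$;
\item if all pieces lie in degree zero, then so does $E$, and dimensions add;
\item if all pieces but one vanish, then $E$ is isomorphic to the remaining piece.
\end{itemize}
Suppose that an operator acts compatibly on all the triangles and is a scalar on
each piece. Then $E$ is the sum of its generalized eigenspaces, and each of these
is assembled from the pieces with that eigenvalue.

For a representation $\pi$ of $G_{k+2p}$ we put
\[
E_k(\pi)=H_*(\Sp_{2p},B_k(\pi)).
\]
This is unchanged if $\pi$ is twisted by a character. It is also unchanged if
$\psi$ is replaced by $\psi^{-1}$, as one sees by conjugating by a diagonal matrix
in $G_k$. Theorem~\ref{thm:family} says that, for standard $\pi$, the space
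$E_k(\pi)$ lies in degree zero and has dimension $m_p(\pi)$.

\section{Local unfolding and tempered representations}\label{sec:tempered}

Let $V=F^{2n}$, and let $\pi$ be a representation of $G_{2n}$. The element
$z=\diag(1_n,\varpi1_n)$ normalizes $\Sp_{2n}$ and acts on $\pi\otimes\cS(V)$, so
it acts on $E_0(\pi)$. For $0\leq j\leq n$ we put $m=n-j$ and write
$z=\diag(1_j,z_m,\varpi1_j)$. Let $\pi_{[j]}$ be the space of coinvariants of
$\Jac_{j,2m,j}(\pi)$ for $(N_j\times N_j,\psi_j\boxtimes\psi_j)$ acting through
the two outer blocks. Both $\Sp_{2m}$ and $z$ act on $\pi_{[j]}$.

\begin{lem}\label{lem:unfold}
There is a triangle
\begin{equation}\label{eq:triangle}
H_*(P(\Sp_{2n}),\pi)\to E_0(\pi)\to H_*(\Sp_{2n},\pi),
\end{equation}
whose first term is assembled from the spaces $H_*(\Sp_{2m},\pi_{[j]})$ with
$1\leq j\leq n$. Thus $E_0(\pi)$ is assembled from these spaces for
$0\leq j\leq n$. This assembly is $z$-equivariant if the natural action of $z$ on
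the $j$-th piece is multiplied by $|\varpi|^{j/2}$.
\end{lem}

\begin{proof}
For a space $E$ with an action of $z$, write $E\langle c\rangle$ for $E$ with this
action multiplied by $|\varpi|^c$. The sequence
$0\to\cS(V\setminus\{0\})\to\cS(V)\to\C\to0$ and (H1) give \eqref{eq:triangle}.
Since $|\det z|=|\varpi|^n$, the first term carries the twist $\langle n\rangle$.

We use the groups of \cite[\S3]{Muk}. For $1\leq j\leq n$, let $U_j$ be the group of
matrices
\[
u=\begin{pmatrix}a&A&B\\0&1_{2m}&C\\0&0&a'\end{pmatrix},\qquad a,a'\in N_j,
\]
and put $\chi_j(u)=\psi_j(a)\psi_j(a')$. We extend $\chi_j$ trivially to the middle
block $\Sp_{2m}$. Let $\alpha$ be the last row of $A$ and $\gamma$ the first column
of $C$. Then
\[
\partial(u)=\alpha-{}^t\gamma J
\]
is a homomorphism from $U_j$ onto the row vectors of length $2m$. Let $U_j'$ be its
kernel. We have $\partial(h^{-1}uh)=\partial(u)h$ for $h\in\Sp_{2m}$, and
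$\partial(z^{-1}uz)=\partial(u)z_m$ because $z_mJz_m=\varpi J$. So the characters
$\xi_v(u)=\psi(\partial(u)v)$ of $U_j/U_j'$ are indexed by $v\in F^{2m}$, and
$\Sp_{2m}$ and $z$ act on them through their linear actions on $v$.

Put $R_j=\Sp_{2m}\ltimes U_j'$. The elements of $P(\Sp_{2m})$ are the matrices
\[
\begin{pmatrix}1&{}^t\gamma Jh&*\\0&h&\gamma\\0&0&1\end{pmatrix},\qquad h\in\Sp_{2m-2}.
\]
Hence $R_1=P(\Sp_{2n})$, and $R_{j+1}=P(\Sp_{2m})\ltimes U_j$ for $1\leq j<n$. Let
$v_1$ be the first basis vector of $F^{2m}$. Then $\partial(u)v_1$ is the first
entry of $\alpha$ plus the last entry of $\gamma$. Therefore $\chi_{j+1}$ equals
$\chi_j\xi_{v_1}$ on $U_j$, and it is trivial on $P(\Sp_{2m})$.

Set $K_j=H_*(R_j,\chi_j^{-1}\otimes\pi)$ and
$L_j=H_*(\Sp_{2m},\pi_{U_j,\chi_j})$, and put $L_0=H_*(\Sp_{2n},\pi)$. Then
$K_1=H_*(P(\Sp_{2n}),\pi)$ and $K_n=L_n$. For $1\leq j<n$, apply (H4) to the
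representation $(\chi_j^{-1}\otimes\pi)_{U_j'}$ of $\Sp_{2m}\ltimes(U_j/U_j')$. The
element $z$ fixes $v_1$, and $|\det z_m|=|\varpi|^m$. So (H1) and (H2) give a
$z$-equivariant triangle
\[
K_{j+1}\langle n-j\rangle\to K_j\to L_j .
\]
It follows that $E_0(\pi)$ is assembled from the $L_j\langle c_j\rangle$, where
\[
c_j=n+(n-1)+\cdots+(n-j+1)=j(2n-j+1)/2 .
\]
Finally, $\pi_{U_j,\chi_j}$ is $\pi_{[j]}$ twisted by the square root of the
modulus character of the parabolic subgroup of type $(j,2m,j)$. This square root is
trivial on $\Sp_{2m}$ and equals $|\varpi|^{-j(2n-j)/2}$ at $z$. The total twist is
therefore $|\varpi|^{j/2}$.
\end{proof}

\begin{prp}\label{prp:tempered}
If $\pi$ is an irreducible tempered representation of $G_{2n}$, then $E_0(\pi)$
lies in degree zero and has dimension $m_n(\pi)$.
\end{prp}

\begin{proof}
Define $(D\phi)(v)=|\varpi|^{-n}\phi(\varpi^{-1}v)$ on $\cS(V)$. Both $D$ and $\cF$
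commute with $\Sp_{2n}$, so they act on $E_0(\pi)$. A change of variables gives
\begin{equation}\label{eq:inversion}
\cF D=D^{-1}\cF .
\end{equation}
Since $z^2\in\varpi\cdot\Sp_{2n}$, (H3) shows that
$D=\omega_\pi(\varpi)^{-1}|\varpi|^{-n}z^2$ on $E_0(\pi)$. We use this formula to
let $D$ act on the pieces of Lemma~\ref{lem:unfold}.

Refine the $j$-th piece by a composition series of $\Jac_{j,2m,j}(\pi)$, and
consider the part coming from a constituent $\tau_1\boxtimes\tau_2\boxtimes\tau_3$.
Modulo $\Sp_{2m}$, the element $z^2$ is the central element
$\diag(1_j,\varpi1_{2m},\varpi^21_j)$ of the Levi subgroup. As $\pi$ is unitary,
$c(\tau_1)+c(\tau_2)+c(\tau_3)=0$. Hence $D$ acts on this part by a scalar
$\lambda$ with
\[
|\lambda|=|\varpi|^{-n+j+c(\tau_2)+2c(\tau_3)}
=|\varpi|^{-(m+c(\tau_1)-c(\tau_3))}.
\]
By \eqref{eq:exponent} and transitivity of Jacquet functors, $c(\tau_1)\geq0$ and
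$c(\tau_1)+c(\tau_2)\geq0$, so $c(\tau_3)\leq0$. Therefore $|\lambda|\geq1$, with
equality if and only if $m=0$ and $c(\tau_1)=0$.

Thus $E_0(\pi)$ is a sum of generalized eigenspaces of $D$ with eigenvalues
$|\lambda|\geq1$. By \eqref{eq:inversion}, $\cF$ is an isomorphism from the
generalized eigenspace of $\lambda$ to that of $\lambda^{-1}$. So only eigenvalues
with $|\lambda|=1$ occur in $E_0(\pi)$.

Consequently $E_0(\pi)$ is assembled from the pieces with $j=n$ and $c(\tau_1)=0$.
These lie in degree zero, and together they form the Whittaker coinvariants of the
part of $\Jac_{n,n}(\pi)$ with unitary central exponents. Write
$\pi=\delta_1\times\cdots\times\delta_l$. By (S1) and \eqref{eq:exponent}, this
part has one graded piece
\[
\Bigl(\prod_{i\in I}\delta_i\Bigr)\boxtimes\Bigl(\prod_{i\notin I}\delta_i\Bigr)
\]
for each $I$ with $\sum_{i\in I}d_i=n$. By (S2), each contributes one dimension.
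\end{proof}

\section{Parabolic orbits and a product formula}\label{sec:product}

In this section $\pi_1$ and $\pi_2$ are finite length representations of $G_{n_1}$
and $G_{n_2}$, where $n_1,n_2\geq1$ and $n_1+n_2=2n$. We put $\pi_1'=\pi_1$ and
$\pi_2'=\pi_2^\#$.

\subsection{Orbits and stabilizers}
We regard $\pi_1\times\pi_2$ as a space of sections over the Grassmannian of
$n_1$-dimensional subspaces $W\subset V=F^{2n}$. By Witt's theorem, the
$\Sp(V)$-orbit of $W$ is determined by the dimension $r$ of its radical. The
possible values are those for which $n_i=r+2p_i$ with integers $p_1,p_2\geq0$.

Fix such an $r$, and write
\[
V=X\oplus V_0\oplus Y,\qquad V_0=V_1\perp V_2,\qquad W=X\oplus V_1 .
\]
Here $X$ and $Y$ are dual isotropic subspaces of dimension $r$,
$V_0=(X\oplus Y)^\perp$, and $\dim V_i=2p_i$. Choose a basis $x_1,\ldots,x_r$ of
$X$ with dual basis $y_r,\ldots,y_1$ of $Y$. The stabilizer of $W$ is
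\[
S_r=(G_r\times\Sp(V_1)\times\Sp(V_2))\ltimes U,
\]
where $U$ is the unipotent radical of the stabilizer of $X$. An element $g\in G_r$
acts by $g$ on $X$ and by $g^\#$ on $Y$. We regard $\nu$ as a character of $S_r$
through $G_r$.

Let $Z\subset U$ be the subgroup acting trivially on $X^\perp$. It consists of the
maps $x+v_0+y\mapsto x+\beta y+v_0+y$, where $\beta:Y\to X$ is such that
$\langle\beta y,y'\rangle$ is symmetric. We have
$U/Z\simeq\Hom(Y,V_1)\times\Hom(Y,V_2)$.

The group $S_r$ acts on $\pi_1$ through $W=X\oplus V_1$ and on $\pi_2$ through
$V/W=V_2\oplus Y$. Apply $\#$ to the second action, and conjugate by
$\diag(1_r,-1_{p_2},1_{p_2})$. Then, for both $i$, the group $S_r$ acts on $\pi_i'$
through the matrices
\begin{equation}\label{eq:blocks}
\begin{pmatrix}g&A_i\\0&h_i\end{pmatrix},\qquad
g\in G_r,\quad h_i\in\Sp(V_i),\quad A_i\in\Mat_{r,2p_i}(F).
\end{equation}
The pair $(A_1,A_2)$ gives coordinates on $U/Z$. An element of $U$ fixes $y_r$
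modulo $X$ exactly when the last rows of $A_1$ and $A_2$ vanish.

The modulus character of $S_r$ is $\nu^{2p_1+2p_2+r+1}$. The normalizing character
of the parabolic induction restricts to $\nu^n=\nu^{r+p_1+p_2}$ on $S_r$. So the
filtration by orbits and (H1) show the following. For every representation $A$ of
$\Sp(V)$, the space $H_*(\Sp(V),(\pi_1\times\pi_2)\otimes A)$ is assembled from the
spaces
\begin{equation}\label{eq:orbit}
H_*\bigl(S_r,\ \nu^{-p_1-p_2-1}\otimes\pi_1'\otimes\pi_2'\otimes A\bigr).
\end{equation}

\subsection{A lemma on the mirabolic subgroup}
For a representation $A$ of $Q_r$ and $1\leq k\leq r$, let $A^{k,\psi}$ be its
unnormalized coinvariants for the character $\psi_k(u)$ of the group
\[
\Bigl\{\begin{pmatrix}1_{r-k}&*\\0&u\end{pmatrix}:u\in N_k\Bigr\}.
\]
The next lemma is a homological form of a classical argument; compare
\cite[\S3]{BZ77} and \cite[\S4]{Pra}.

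\begin{lem}\label{lem:mirabolic}
Let $A$ and $A'$ be representations of $Q_r\times L$, for an auxiliary group $L$.
Then $H_*(Q_r\times L,\nu^c\otimes A\otimes A')$ is assembled from the spaces
\[
H_*\bigl(G_{r-k}\times L,\ \nu^{c+1-k}\otimes A^{k,\psi}\otimes A'^{\,k,\psi^{-1}}\bigr),
\qquad 1\leq k\leq r .
\]
\end{lem}

\begin{proof}
The case $r=1$ is trivial. For $r>1$, write $Q_r=G_{r-1}\ltimes T$ with
$T\simeq F^{r-1}$, and let $\xi(t)=\psi(t_{r-1})$. The coinvariants of
$A\otimes A'$ for the diagonal copy of $T$ form a representation of
$G_{r-1}\ltimes((T\times T)/T)$. By (H4) there is an exact sequence
\[
0\to\ind_{Q_{r-1}}^{G_{r-1}}(A_{T,\xi}\otimes A'_{T,\xi^{-1}})
\to(A\otimes A')_T\to A_T\otimes A'_T\to0 .
\]
The quotient gives the piece with $k=1$. By (H1), the submodule contributes
\[
H_*(Q_{r-1}\times L,\ \nu^{c-1}\otimes A_{T,\xi}\otimes A'_{T,\xi^{-1}}),
\]
and we conclude by induction on $r$.
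\end{proof}

\subsection{The product formula}
Let $s,k\geq0$ be such that $n_i=s+k+2p_i$ with integers $p_1,p_2\geq0$. Put
\[
M_{s,k}=H_*\bigl(G_s\times\Sp_{2p_1}\times\Sp_{2p_2},\
B_k(\Jac_{s,n_1-s}\pi_1')\otimes B_k(\Jac_{s,n_2-s}\pi_2')\bigr).
\]
Here $B_k$ is applied to the second block of each Jacquet module, and $G_s$ acts
diagonally through the first blocks. It is essential that no power of $\nu$ appears
in this definition.

\begin{prp}\label{prp:product}
The space $E_0(\pi_1\times\pi_2)$ is assembled from the spaces $M_{s,0}$ and the
spaces $M_{s,k}\oplus M_{s,k}$ with $k\geq1$.
\end{prp}

\begin{proof}
We analyze \eqref{eq:orbit} for $A=\cS(V)$ and a fixed $r$. The group $Z$ acts
trivially on $\pi_1'\otimes\pi_2'$, so by (H2) we may replace $\cS(V)$ by
$\cS(V)_Z$. Consider the partial Fourier transform
\[
\widehat\phi(y',v_0,y)=\int_X\phi(x+v_0+y)\,\psi(\langle x,y'\rangle)\,dx,
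\qquad y,y'\in Y,\quad v_0\in V_0 .
\]
The element $\beta\in Z$ multiplies $\widehat\phi$ by
$\psi(\langle\beta y,y'\rangle)$. This character of $Z$ is trivial if and only if
$y=0$ or $y'=0$. Hence $\cS(V)_Z$ is the space of Schwartz functions on the closed
set $\{y=0\}\cup\{y'=0\}$.

Let $C_+$ be the subspace of functions supported on $\{y'=0,\ y\neq0\}$, and $C_-$
the subspace of those supported on $\{y=0,\ y'\neq0\}$. Restriction to $\{y'=0\}$
is integration along $X$. It is therefore an $S_r$-equivariant surjection onto
$\nu\otimes\cS(V/X)$, and its kernel is $C_-$. Moreover, Fourier inversion gives
\[
\widehat{\cF\phi}(y',v_0,y)=\int_{V_0}\widehat\phi(y,w_0,y')\,
\psi(\langle w_0,v_0\rangle)\,dw_0 .
\]
So $\cF$, which commutes with $S_r$, interchanges $C_+$ and $C_-$. We obtain an
exact sequence of $S_r$-modules
\[
0\to C_+\oplus C_-\to\cS(V)_Z\to\nu\otimes\cS(V_1)\otimes\cS(V_2)\to0,
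\]
in which $U$ acts trivially on the quotient and
\[
C_-\simeq C_+\simeq\nu\otimes\cS(\Omega),\qquad
\Omega=(V/X)\setminus(X^\perp/X).
\]

Consider the quotient first. By \eqref{eq:blocks}, the $U$-coinvariants of
$\pi_1'\otimes\pi_2'$ are
\[
\nu^{p_1+p_2}\otimes\Jac_{r,2p_1}(\pi_1')\otimes\Jac_{r,2p_2}(\pi_2').
\]
The total power of $\nu$ is $(-p_1-p_2-1)+1+(p_1+p_2)=0$. So the quotient
contributes $M_{r,0}$.

Now let $r\geq1$ and consider $C_+$. The group $S_r$ is transitive on $\Omega$. The
stabilizer of $y_r+X$ is $(Q_r\times\Sp(V_1)\times\Sp(V_2))\ltimes U'$, where
$U'\subset U$ is defined by the vanishing of the last rows of $A_1$ and $A_2$. The
absolute value of the determinant on $V/X$ is $\nu^{-1}$, which cancels the factor
$\nu$ in $C_+$. By (H1) and (H2), the contribution of $C_+$ is
\[
H_*\bigl(Q_r\times\Sp(V_1)\times\Sp(V_2),\
\nu^{-p_1-p_2-1}\otimes(\pi_1')_{U'}\otimes(\pi_2')_{U'}\bigr).
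\]
We apply Lemma~\ref{lem:mirabolic}. Let $1\leq k\leq r$ and $s=r-k$. The space
$((\pi_i')_{U'})^{k,\psi^{\pm1}}$ is the space of coinvariants of $\pi_i'$ for the
character $\psi_k(u)^{\pm1}$ of the group of matrices
\[
\begin{pmatrix}1_s&*&*\\0&u&A\\0&0&1_{2p_i}\end{pmatrix},\qquad
u\in N_k,\quad\text{the last row of $A$ being zero}.
\]
As a representation of $G_s\times\Sp_{2p_i}$, this is
$\nu^{(k+2p_i)/2}\otimes B_k(\Jac_{s,n_i-s}\pi_i')$. The total power of $\nu$ in
the $k$-th piece is
\[
(-p_1-p_2-1)+(1-k)+(k+p_1+p_2)=0 .
\]
So this piece is $M_{s,k}$. Since $C_-\simeq C_+$, the submodule $C_+\oplus C_-$
contributes the pieces $M_{s,k}\oplus M_{s,k}$ with $s+k=r$ and $k\geq1$.
\end{proof}

Call the pair $(\pi_1,\pi_2)$ \emph{separated} if
$\omega_{\tau_1}(\varpi)\,\omega_{\tau_2}(\varpi)\neq1$ whenever
$1\leq s\leq\min(n_1,n_2)$ and $\tau_i\boxtimes\kappa_i$ is an irreducible
constituent of $\Jac_{s,n_i-s}(\pi_i')$ for $i=1,2$.

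\begin{cor}\label{cor:product}
If $(\pi_1,\pi_2)$ is separated, then $E_0(\pi_1\times\pi_2)$ is assembled from
\[
E_0(\pi_1)\otimes E_0(\pi_2^\#)\qquad\text{and}\qquad
\bigl(E_k(\pi_1)\otimes E_k(\pi_2^\#)\bigr)^{\oplus2}\quad(k\geq1).
\]
Here only the $k\leq\min(n_1,n_2)$ with $k\equiv n_1\pmod2$ occur, and this
includes the case $k=0$.
\end{cor}

\begin{proof}
For $s\geq1$, apply (H3) to the central element $\varpi1_s$ of $G_s$. This gives
$M_{s,k}=0$. By (H2), $M_{0,k}=E_k(\pi_1)\otimes E_k(\pi_2^\#)$.
\end{proof}

\section{Smooth distinction for \texorpdfstring{$X_n^{\mathrm{odd}}$}{the odd model}}
\label{sec:odd}

\subsection{Adjoining a supercuspidal representation}

\begin{lem}\label{lem:cuspidal}
Let $\sigma$ be an irreducible supercuspidal representation of $G_k$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item We have $E_k(\sigma)=\C$, and $E_j(\sigma)=0$ for $0\leq j<k$ with
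$j\equiv k\pmod2$.
\item Let $\pi$ be a finite length representation of $G_{k+2p}$. If $(\pi,\sigma)$
is separated, then $E_0(\pi\times\sigma)\simeq E_k(\pi)^{\oplus2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $\sigma$ is unitary. The space $E_k(\sigma)$ is the space of
Whittaker coinvariants, so it is one-dimensional. For the vanishing we use
induction on $j$. The case $j=0$ follows from Proposition~\ref{prp:tempered}.

For $1\leq j<k$, choose a unitary supercuspidal representation $\sigma'$ of $G_j$.
The pair $(\sigma,\sigma')$ is separated, since $\Jac_{s,k-s}(\sigma)=0$ for
$1\leq s\leq j$. Corollary~\ref{cor:product} and the induction hypothesis give
$E_0(\sigma\times\sigma')\simeq E_j(\sigma)^{\oplus2}$. The left side vanishes by
Proposition~\ref{prp:tempered}, because $m_{(k+j)/2}(\sigma\times\sigma')=0$.

(2) By (1), applied to $\sigma^\#$, the only piece of Corollary~\ref{cor:product}
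that can be nonzero is $E_k(\pi)^{\oplus2}$.
\end{proof}

\subsection{Standard modules}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $\mathrm A(h)$ be the assertion of the theorem for all $k$ and all standard
modules whose exponents $e(\delta_i)$ take at most $h$ distinct values. Let
$\mathrm A_0(h)$ be the same assertion for $k=0$ only. A standard module with a
single exponent is a twist of a tempered representation. So $\mathrm A_0(1)$ holds
by Proposition~\ref{prp:tempered}. It remains to prove two implications.

\emph{$\mathrm A_0(h)$ implies $\mathrm A(h)$.} Let $\pi$ be a standard module of
$G_{k+2p}$ with at most $h$ exponents, where $k\geq1$. Choose a supercuspidal
representation $\sigma$ of $G_k$ such that $e(\sigma)$ is the smallest exponent of
$\pi$. Separatedness of $(\pi,\sigma)$ excludes only finitely many values of
$\omega_\sigma(\varpi)$. We can therefore arrange it by twisting $\sigma$ by a
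unitary unramified character.

The product $\pi\times\sigma$ is a standard module with at most $h$ exponents. By
Lemma~\ref{lem:cuspidal} and $\mathrm A_0(h)$, the space $E_k(\pi)^{\oplus2}$ lies
in degree zero and has dimension
\[
m_{p+k}(\pi\times\sigma)=m_{p+k}(\pi)+m_p(\pi)=2m_p(\pi).
\]
The last equality is obtained by passing to complementary subsets.

\emph{$\mathrm A(h)$ implies $\mathrm A_0(h+1)$.} Let $\pi$ be a standard module of
$G_{2n}$ with exactly $h+1$ exponents, the largest being $e$. Write
$\pi=\pi_1\times\pi_2$, where $\pi_1$ is the product of the factors of exponent
$e$. Then $\pi_2^\#$ is a standard module with $h$ exponents, all greater than
$-e$.

Let $s\geq1$, and let $\tau_1,\tau_2$ be as in the definition of a separated pair.
By \eqref{eq:exponent}, $c(\tau_1)\geq se$ and $c(\tau_2)>-se$. So
$|\omega_{\tau_1}(\varpi)\omega_{\tau_2}(\varpi)|<1$, and $(\pi_1,\pi_2)$ is
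separated. By $\mathrm A(h)$, all the pieces in Corollary~\ref{cor:product} lie in
degree zero. Hence so does $E_0(\pi)$, and
\[
\dim E_0(\pi)=\sum_{k}m_{(n_1-|k|)/2}(\pi_1)\,m_{(n_2-|k|)/2}(\pi_2)
=\sum_{k}m_{(n_1-k)/2}(\pi_1)\,m_{(n_2+k)/2}(\pi_2)=m_n(\pi).
\]
Here $k$ runs over all integers congruent to $n_1$ modulo $2$, and we have again
used $m_p(\pi_i)=m_{n_i-p}(\pi_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd} and Corollary~\ref{cor:odd}]
Theorem~\ref{thm:odd} is the case $k=1$ of Theorem~\ref{thm:family}. An irreducible
representation is a quotient of its standard module, and is equal to it if it is
generic, by (S2). This proves part (1) of the corollary. The parameters of the
$\delta_i$ are the indecomposable summands of the parameter of $\pi$. So
$m_n(\pi)>0$ exactly when that parameter has a direct summand of dimension $n$,
which gives (2). For (3), take $\sigma_n=\prod_{i\in I}\delta_i$ and
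$\sigma_{n+1}=\prod_{i\notin I}\delta_i$, and use (S2).
\end{proof}

\subsection{Nongeneric representations}
Let $\sigma$ be a unitary supercuspidal representation of $G_3$.

\begin{exm}\label{exm:converse}
The irreducible representation $\pi=\one_{G_2}\times\sigma$ of $G_5$ has
$m_2(\pi)=1$, but it is not $\Sp_4$-distinguished. To see this, choose a unitary
character $\chi$ of $G_1$ such that $(\pi,\chi)$ is separated. Then
$E_0(\pi\times\chi)\simeq E_1(\pi)^{\oplus2}$.

The pair $(\one_{G_2},\sigma\times\chi)$ is separated too. Indeed, for $s=1$ we
have $\tau_1=\nu^{-1/2}$ and $\tau_2=\chi^{-1}$, and for $s=2$ the Jacquet module
of $(\sigma\times\chi)^\#$ is zero. Now $E_0((\sigma\times\chi)^\#)=0$ by
Proposition~\ref{prp:tempered}, and $E_2(\one_{G_2})=0$ since $\one_{G_2}$ is not
generic. Corollary~\ref{cor:product} gives $E_0(\pi\times\chi)=0$, so
$E_1(\pi)=0$.
\end{exm}

\begin{exm}\label{exm:ext}
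Let $\rho$ be the trivial character of $G_1$, and let $L$ be the Langlands quotient
of $\Delta[0,1]\times\Delta[-1,0]$. By (S3) there is an exact sequence
\[
0\to\Delta[-1,1]\times\Delta[0,0]\times\sigma\to
\Delta[0,1]\times\Delta[-1,0]\times\sigma\to L\times\sigma\to0 .
\]
The first two terms are isomorphic to standard modules of $G_7$, with $m_3=2$ and
$m_3=1$ respectively. By Theorem~\ref{thm:odd}, the irreducible representation
$L\times\sigma$ satisfies $\Ext^1_{\Sp_6}(L\times\sigma,\one)\neq0$.
\end{exm}

\section{Smooth distinction for \texorpdfstring{$X_n^{\mathrm{even}}$}{the even model}}
\label{sec:even}

For a representation $\pi$ of $G_d$, put $\cH_*(\pi)=H_*(\Sp_d,\pi)$ if $d$ is
even, and $\cH_*(\pi)=0$ if $d$ is odd. We use two results of Heumos and Rallis
\cite[Theorems~2.4.2, 3.2.2 and~11.1]{HR}.
\begin{enumerate}[label=\textup{(HR\arabic*)},leftmargin=3.5em]
\item If $\pi$ is irreducible and generic and $d>0$, then $\cH_0(\pi)=0$.
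\item If $\delta$ is essentially square-integrable and $L$ is the Langlands
quotient of $\nu\delta\times\delta$, then $\dim\cH_0(L)=1$.
\end{enumerate}
In view of the triangle \eqref{eq:triangle}, what remains is to compute
$\cH_1(\pi)$ for generic $\pi$.

\subsection{The geometric lemma for the symplectic group}
Take $A=\C$ in \eqref{eq:orbit} and pass to $U$-coinvariants. The total power of
$\nu$ is then $-1$. So $\cH_*(\pi_1\times\pi_2)$ is assembled from the spaces
\begin{equation}\label{eq:sp}
H_*(G_r,\nu^{-1}\tau_1\otimes\tau_2^\#)\otimes\cH_*(\kappa_1)\otimes\cH_*(\kappa_2).
\end{equation}
Here $r\geq0$, the representation $\tau_1\boxtimes\kappa_1$ runs over the
composition factors of $\Jac_{r,n_1-r}(\pi_1)$, and $\kappa_2\boxtimes\tau_2$ runs
over the graded pieces of a filtration of $\Jac_{n_2-r,r}(\pi_2)$. The first factor
in \eqref{eq:sp} is dual to $\Ext^*_{G_r}(\tau_2,\nu^{-1}\tau_1)$. When $\tau_2$ is
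irreducible or a product of segments, this factor vanishes unless $\tau_2$ and
$\nu^{-1}\tau_1$ have the same cuspidal support.

\begin{lem}\label{lem:vanishing}
Let $\rho$ be irreducible and supercuspidal, and let $\kappa$ be a product of
essentially square-integrable representations.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item We have $\cH_*(\rho)=0$.
\item If $\nu\rho$ is not in the cuspidal support of $\kappa$, then
$\cH_*(\kappa\times\rho)=0$. If $\nu^{-1}\rho$ is not in it, then
$\cH_*(\rho\times\kappa)=0$.
\item If $b\geq a$ and $\cH_1(\Delta_\rho[a,b])\neq0$, then $b=a+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $\rho$ has even degree. Its proper Jacquet modules vanish,
so Lemma~\ref{lem:unfold} gives $\cH_*(\rho)\simeq E_0(\rho)$. This is zero by
Lemma~\ref{lem:cuspidal}.

(2) In \eqref{eq:sp}, the piece with $r=0$ vanishes by (1). The only other
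possibility is $r=\deg\rho$, and it is excluded by the hypothesis on the support.

(3) By (1), we have $b>a$. By (S3) there is an exact sequence
\[
0\to L\to\nu^a\rho\times\Delta[a+1,b]\to\Delta[a,b]\to0,
\]
where $L$ is a quotient of $\Delta[a+1,b]\times\nu^a\rho$. The middle term has no
homology, by (2). So $\cH_0(L)\simeq\cH_1(\Delta[a,b])\neq0$, and hence
$\cH_0(\Delta[a+1,b]\times\nu^a\rho)\neq0$. In \eqref{eq:sp} this requires
$r=\deg\rho$ and $\nu^{-1}\nu^b\rho\simeq\nu^a\rho$, that is, $b=a+1$.
\end{proof}

\subsection{The first homology of a generic representation}

\begin{prp}\label{prp:H1}
Let $\pi$ be an irreducible generic representation of $G_{2n}$. Then
$\Ext^1_{\Sp_{2n}}(\pi,\one)$ is one-dimensional if $\pi$ is exceptional, and is
zero otherwise.
\end{prp}

\begin{proof}
Suppose first that $\pi=\Delta[a,b]\times\Delta[a+1,b-1]$ with $a<b$. By (S3) there
is an exact sequence
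\[
0\to L\to\Delta[a,b-1]\times\Delta[a+1,b]\to\pi\to0,
\]
and $\dim\cH_0(L)=1$ by (HR2). Apply \eqref{eq:sp} to the middle term. If $r<n$,
then $\kappa_1$ and $\kappa_2$ are both generic of positive degree, so the piece
lies in degrees at least two by (HR1). If $r=n$, the piece vanishes, because
$\Delta[a+1,b]$ and $\nu^{-1}\Delta[a,b-1]$ have different supports. So the middle
term has $\cH_0=\cH_1=0$, and $\cH_1(\pi)\simeq\cH_0(L)$ is one-dimensional.

Conversely, suppose that $\cH_1(\pi)\neq0$. If $\pi$ has a single segment, it is
exceptional by Lemma~\ref{lem:vanishing}(3). Otherwise, fix a supercuspidal $\rho$
in the support of $\pi$. Among the segments of $\pi$ on the line
$\nu^{\mathbb Z}\rho$, choose $\Delta[a,b]$ with $b$ maximal and, subject to this,
$a$ minimal. Write $\pi=\Delta[a,b]\times\pi_2$. In $\pi_2$, put the segments on
other lines first. Order the remaining segments $\Delta[a_j,b_j]$ by decreasing
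$a_j$, and by increasing $b_j$ in case of a tie. This is possible by (S2).

We use the filtration (S1) for $\pi_2$. Some piece \eqref{eq:sp} is nonzero in
degree one. By (HR1) it has $r>0$, so
\[
\tau_1=\Delta[x,b],\qquad\kappa_1=\Delta[a,x-1],\qquad a\leq x\leq b .
\]
The representation $\tau_2$ is a product of lower parts of the segments of $\pi_2$,
and $\kappa_2$ is the product of the corresponding upper parts.

We claim that exactly one of the lower parts is nonempty. Since
$\Ext^*_{G_r}(\tau_2,\Delta[x-1,b-1])\neq0$, the nonempty lower parts partition the
segment $[x-1,b-1]$. By our ordering, the highest of them comes first. Bernstein's
second adjointness (see \cite[\S2]{Pra}) identifies this Ext-group with an
Ext-group on the Levi subgroup, whose second argument is the Jacquet module of
$\Delta[x-1,b-1]$ for the opposite parabolic. In that Jacquet module the first
block contains the lowest point $\nu^{x-1}\rho$. If there were two or more nonempty
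parts, the supports of the first blocks would differ, and the Ext-group would
vanish. This proves the claim.

So there is a $j$ with $a_j=x-1$ and $\tau_2=\Delta[a_j,b-1]$. By maximality of
$b$, we have $b_j\in\{b-1,b\}$. In both cases $a_j\geq a$. For $b_j=b$ this follows
from the choice of $a$. For $b_j=b-1$ it holds because $[a_j,b-1]$ and $[a,b]$ are
unlinked. Hence $\kappa_1=\Delta[a,a_j]$ has positive degree, and
$\cH_0(\kappa_1)=0$ by (HR1). As the piece is nonzero in degree one, we conclude
that
\[
\cH_1(\kappa_1)\neq0\qquad\text{and}\qquad\cH_0(\kappa_2)\neq0 .
\]
Lemma~\ref{lem:vanishing}(3) now gives $a_j=a+1$.

Suppose that $b_j=b$. Then $\kappa_2$ is obtained from $\pi_2$ by replacing
$\Delta[a_j,b]$ by $\nu^b\rho$. A segment of $\pi_2$ ending at $b-1$ is unlinked
with $[a_j,b]$, so it begins at or after $a_j$. It therefore stands to the left of
$\Delta[a_j,b]$ in our ordering. No segment begins at $b+1$. Hence $\nu^b\rho$
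commutes with all the factors to its right, and
$\kappa_2\simeq\kappa\times\nu^b\rho$, where $\nu^{b+1}\rho$ is not in the support
of $\kappa$. By Lemma~\ref{lem:vanishing}, $\cH_0(\kappa_2)=0$, a contradiction.

Therefore $b_j=b-1$, and $\kappa_2$ is the product of the remaining segments of
$\pi_2$. It is irreducible and generic, so by (HR1) it has degree zero. Thus
$\pi=\Delta[a,b]\times\Delta[a+1,b-1]$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
By Theorem~\ref{thm:family}, $E_0(\pi)$ lies in degree zero and has dimension
$m_n(\pi)$. By (HR1), $\cH_0(\pi)=0$. So \eqref{eq:triangle} gives an exact
sequence
\[
0\to\cH_1(\pi)\to H_0(P(\Sp_{2n}),\pi)\to E_0(\pi)\to0,
\]
and hence
\[
\dim\Hom_{P(\Sp_{2n})}(\pi,\one)=m_n(\pi)+\dim\Ext^1_{\Sp_{2n}}(\pi,\one).
\]
The two factors of an exceptional representation have degrees $n+\deg\rho$ and
$n-\deg\rho$, so $m_n(\pi)=0$ in that case. The theorem now follows from
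Proposition~\ref{prp:H1}.
\end{proof}

\end{document}
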